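\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ddt}{\frac{d}{dt}\Big|_{t=0^+}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{Thm}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Affine Maps Between CAT(0) Spaces via First Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bennett, Mooney and Spatzier that a continuous affine map from a proper, geodesically complete CAT(0) space to a CAT(0) space is a product of dilations and a linear map. The main step is the symmetry of the first variation formula. The proof uses only textbook comparison geometry, and it needs neither the Tits boundary nor the geometric group action assumed in the original theorem.
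\end{abstract}

\maketitle

\section{Introduction}

Consider a map $f\colon X\to Y$ of geodesic spaces, and write
\[
 d_f(x,y)=d\bigl(f(x),f(y)\bigr).
\]
The map is \emph{affine} if for each unit speed geodesic $c$ in $X$ there is a number $\rho(c)\ge0$ with $d_f(c(s),c(t))=\rho(c)\,|s-t|$. If the \emph{rescaling function} $\rho$ takes only one value, possibly zero, then $f$ is a \emph{dilation}. A space is \emph{proper} if its closed balls are compact, and \emph{geodesically complete} if each nonconstant geodesic segment lies on a geodesic line. It is \emph{irreducible} if it has more than one point and is not a product of two spaces with more than one point. Products always carry the $\ell^2$ metric.

Affine maps between complete Riemannian manifolds were described by Vilms \cite{Vilms}. Ohta \cite{Ohta} and Lytchak \cite{Lytchak} allowed the target to be a metric space. For singular domains with an upper curvature bound, real-valued affine functions were studied by Alexander and Bishop \cite{AB} and by Lytchak and Schroeder \cite{LS}.

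Bennett, Mooney and Spatzier \cite[Theorem~1.1]{BMS} proved the following theorem under the additional hypothesis that $X$ admits a geometric group action. Under that hypothesis a factorization as in the statement always exists \cite{CM,FL}. We identify each factor with its slice through a fixed basepoint.

\begin{Thm}[Main Theorem]\label{main}
Let $X=X_1\times\dots\times X_n\times\E^m$ be a proper, geodesically complete CAT(0) space, where each $X_i$ is irreducible and not isometric to $\R$. Let $f$ be a continuous affine map from $X$ to an arbitrary CAT(0) space $Y$. Then:
\begin{enumerate}
\item $f$ is a dilation on each $X_i$, with some constant $\lambda_i\ge 0$;
\item $f(\E^m)$ is a Euclidean space, and $f\colon\E^m\to f(\E^m)$ is affine in the usual sense;
\item $f(X)$ is convex, hence CAT(0), and splits as $f(X_1)\times\dots\times f(X_n)\times f(\E^m)$, with Euclidean factor $f(\E^m)$.
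\end{enumerate}
\end{Thm}

The proof in \cite{BMS} extends $\rho$ to the boundary at infinity and shows that the set where $\rho$ is maximal is a join factor of the Tits boundary. This uses Kleiner's round spheres, the $\pi$-convergence theorem of Papasoglu and Swenson, an antipode lemma of Balser and Lytchak, and estimates for almost flat triangles. The join is then converted into a splitting of $X$. More recently, Lenze \cite{Lenze} determined which of these spaces with a geometric action admit an affine map, to any metric space, that is not a dilation. His proof also goes through the boundary, by way of a rigidity theorem of Stadler \cite{Stadler}.

We keep from \cite{BMS} the idea of studying the maximally stretched geodesics, but we work inside $X$. The new ingredient is the following lemma.

\begin{lemma}[Defect Lemma]\label{defect}
Let $f\colon X\to Y$ be an $M$-Lipschitz affine map between CAT(0) spaces, and put
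\[
 q(x,y)=M^2d(x,y)^2-d_f(x,y)^2\ \ge\ 0 .
\]
If $q(x,y)=0$, then $q(x,z)=q(y,z)$ for every $z\in X$.
\end{lemma}

The closest earlier statement we know is \cite[Theorem~5.1]{LS}, which says that $\sqrt q$ is a pseudometric for suitably normalized affine maps to a Hilbert space. That proof uses the linear structure of the target and splittings of tangent cones. Lemma~\ref{defect} follows in a few lines from the first variation formula.

To deduce the Main Theorem, we take $M$ to be the maximum of $\rho$. By the Defect Lemma, $q(x,y)=0$ is an equivalence relation. Its classes are parallel convex sets, so they are the slices of a product decomposition. If $X$ is irreducible, there is only one class, and $f$ is a dilation. The case $Y=\R$ of this result then shows that different factors have orthogonal images. The only outside results used are the facts from \cite{BH} listed in \S\ref{subsec:tools}. Auxiliary arguments that have appeared before are credited where they occur, and are proved in full.

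\section{CAT(0) Spaces}

\subsection{\sc Tools From Comparison Geometry}\label{subsec:tools}

Let $X$ be a CAT(0) space. Rays and lines have unit speed. Two rays $c,c'$ are \emph{asymptotic}, and two lines $c,c'$ are \emph{parallel}, if $d(c(t),c'(t))$ is bounded.

\smallskip
\noindent\emph{Geodesics.} Any two points $y,z$ are joined by a unique segment $[y,z]$. If $w$ is its midpoint, then triangle comparison gives
\begin{equation}\label{eq:midpoint}
 d(x,y)^2+d(x,z)^2\ge 2d(x,w)^2+2d(w,y)^2\qquad(x\in X).
\end{equation}
The coordinates of a constant speed geodesic in a product are constant speed geodesics \cite[I.5.3]{BH}. Thus coordinate projections are affine, and the factors of a proper, geodesically complete CAT(0) space are spaces of the same kind. The lines parallel to a given line fill out a convex subspace $W\times\R$, in which each of them has the form $t\mapsto(w,s+t)$ \cite[II.2.14]{BH}.

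\smallskip
\noindent\emph{First variation.} Let $\alpha,\beta\colon[0,1]\to X$ be the constant speed geodesics from a point $p$ to points $y$ and $z$. By \cite[II.3.6]{BH}, the right derivative of $d(\alpha(t),z)^2$ at $t=0$ is $-2\,d(p,y)\,d(p,z)\cos\angle_p(y,z)$. It is zero if $y=p$ or $z=p$. This value is symmetric in $y$ and $z$, so
\begin{equation}\label{eq:variation}
 \ddt d\bigl(\alpha(t),z\bigr)^2=\ddt d\bigl(\beta(t),y\bigr)^2 .
\end{equation}

\smallskip
For the remaining facts we assume that $X$ is complete. They will be applied only in the domain of $f$.

\smallskip
\noindent\emph{Rays and projections.} Given a ray, there is an asymptotic ray starting at any prescribed point \cite[II.8.2]{BH}. If $B$ is nonempty, closed and convex, then $d(\cdot,B)$ is a convex function. Each $x$ has a unique nearest point $\pi_Bx$ in $B$, the map $\pi_B$ is $1$-Lipschitz, and $[\pi_Bx,x]$ makes an angle of at least $\pi/2$ with every segment of $B$ starting at $\pi_Bx$ \cite[II.2.4, II.2.5]{BH}. Hence
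\begin{equation}\label{eq:projection}
 d(x,y)^2\ge d(x,B)^2+d(\pi_Bx,y)^2\qquad(y\in B).
\end{equation}

\smallskip
\noindent\emph{Reshetnyak's inequality.} Any four points satisfy
\begin{equation}\label{eq:quad}
 d(x,y)^2+d(x',y')^2-d(x',y)^2-d(x,y')^2\le 2\,d(x,x')\,d(y,y').
\end{equation}
Indeed, in $\E^2$ the left side equals $2\langle x'-x,\,y-y'\rangle$. In general, there is a planar quadrilateral with the same side lengths as $xx'yy'$ and with diagonals at least as long \cite[II.1.11]{BH}.

\subsection{\sc A Splitting Lemma for Parallel Sets}

It is known that parallel, geodesically complete convex sets form a product; see for example \cite[\S3.3]{Xie}. This principle is applied to the fibers of $f$ in \cite[Lemma~3.4]{BMS}. Here is a direct proof of the version we need.

\begin{lemma}[Parallel Sets]\label{splitting}
Let $\F$ be a partition of a complete CAT(0) space $X$ into nonempty closed, convex, geodesically complete subsets. Suppose that for all $A,B\in\F$ the function $d(\cdot,B)$ is bounded on each ray in $A$. Then the distance between sets is a metric on $\F$, and $X$ is isometric to $C\times\F$ for every $C\in\F$.
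\end{lemma}

\begin{proof}
Let $A,B\in\F$. The convex function $d(\cdot,B)$ is bounded, hence constant, on each line in $A$. Since any two distinct points of $A$ lie on such a line, every point of $A$ is at distance exactly $\delta=d(A,B)$ from $B$. The same holds with $A$ and $B$ exchanged. Thus $d(A,B)$ is the Hausdorff distance, which is a metric on $\F$.

Fix $x\in A$ and put $x'=\pi_Bx$, so that $d(x,x')=\delta$ and $x=\pi_Ax'$. The function
\[
 \phi(z)=d(x,z)^2-d(x',z)^2
\]
is $2\delta$-Lipschitz by \eqref{eq:quad}. By \eqref{eq:projection} we have $\phi\le-\delta^2$ on $A$ and $\phi\ge\delta^2$ on $B$. As each point of $B$ is at distance $\delta$ from $A$, this forces $\phi=\delta^2$ on $B$. Since $A$ and $x$ were arbitrary, we have shown that
\begin{equation}\label{eq:pythagoras}
 d(x,y)^2=d(x,B)^2+d(\pi_Bx,y)^2\qquad(x\in X,\ y\in B\in\F).
\end{equation}

Now let $C\in\F$, and put $u=\pi_Cx$ and $v=\pi_Cx'$. Being Lipschitz and constant on $B$, the function $\phi$ is bounded on $C$. By \eqref{eq:pythagoras} applied to $C$, it differs on $C$ by a constant from $d(u,\cdot)^2-d(v,\cdot)^2$. If $\ell=d(u,v)$ were positive, then along a ray in $C$ from $u$ through $v$ the latter function would equal $t^2-(t-\ell)^2$, which is unbounded. So $u=v$. This proves that $\pi_C\pi_B=\pi_C$ for all $B,C\in\F$.

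In particular the $1$-Lipschitz maps $\pi_C\colon B\to C$ and $\pi_B\colon C\to B$ are mutually inverse, so they are isometries. For $x\in A$ and $y\in B$ we get $d(\pi_Bx,y)=d(\pi_Cx,\pi_Cy)$, and \eqref{eq:pythagoras} becomes
\[
 d(x,y)^2=d(\pi_Cx,\pi_Cy)^2+d(A,B)^2 .
\]
Hence the map sending $x\in A$ to $(\pi_Cx,A)$ is an isometry of $X$ onto $C\times\F$.
\end{proof}

\section{Affine Maps}

\subsection{\sc Maximally Stretched Geodesics}

We begin with the lemma from the Introduction.

\begin{proof}[Proof of Lemma~\ref{defect}]
We may assume $x\ne y$, so that $\rho([x,y])=M$. Let $p\ne y$ be a point of $[x,y]$, and note that $q(p,y)=0$. Let $\alpha,\beta\colon[0,1]\to X$ be the constant speed geodesics from $p$ to $y$ and $z$. Since $f$ is affine, $f\circ\alpha$ and $f\circ\beta$ are the constant speed geodesics from $f(p)$ to $f(y)$ and $f(z)$. Subtracting \eqref{eq:variation} in $Y$ from $M^2$ times \eqref{eq:variation} in $X$ gives
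\[
 \ddt q\bigl(\alpha(t),z\bigr)=\ddt q\bigl(\beta(t),y\bigr).
\]
The right side is nonnegative, because $q\ge0$ and $q(\beta(0),y)=0$. So along $[x,y]$ the continuous function $q(\cdot,z)$ has a nonnegative right derivative at every point other than $y$. It is therefore nondecreasing, and $q(x,z)\le q(y,z)$. Exchanging $x$ and $y$ gives equality.
\end{proof}

From now on, $X$ is a proper, geodesically complete CAT(0) space with more than one point, $Y$ is a CAT(0) space, and $f\colon X\to Y$ is continuous and affine. The next lemma corresponds to \cite[Lemma~3.3]{BMS}. The estimates in its proof are those of \cite[Lemma~3.1 and \S5]{Lenze}.

\begin{lemma}\label{lipschitz}
The function $\rho$ attains a maximum $M$, so $f$ is $M$-Lipschitz. If $c$ and $c'$ are asymptotic rays, then $\rho(c)=\rho(c')$.
\end{lemma}

\begin{proof}
Fix $o\in X$, and let $M$ be the maximum of $d_f(o,\cdot)$ on the compact unit sphere about $o$. Then $M$ is a value of $\rho$. Every $z\in X$ lies on a ray from $o$, so $d_f(o,z)\le M\,d(o,z)$. Any segment extends to a ray $c$, and
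\[
 \rho(c)\,t\le d_f\bigl(c(0),o\bigr)+d_f\bigl(o,c(t)\bigr)\le M\bigl(2d(o,c(0))+t\bigr).
\]
Letting $t\to\infty$ gives $\rho(c)\le M$. If $c$ and $c'$ are asymptotic, then the right side of
\[
 |\rho(c)-\rho(c')|\,t\le d_f\bigl(c(0),c'(0)\bigr)+d_f\bigl(c(t),c'(t)\bigr)
\]
is bounded because $f$ is Lipschitz. Hence $\rho(c)=\rho(c')$.
\end{proof}

\begin{prop}[Irreducible Spaces]\label{irreducible}
If $X$ is irreducible, then $f$ is a dilation.
\end{prop}

\begin{proof}
Define $q$ using $M=\max\rho$. By Lemma~\ref{defect}, the condition $q(x,y)=0$ is an equivalence relation on $X$. Let $\F$ be the set of its classes. They are closed, since $q$ is continuous. A line through two distinct points of a class has $\rho=M$, so it lies in that class. Hence the classes are convex and geodesically complete.

Let $c$ be a ray in a class $A$, and let $c'$ be an asymptotic ray starting in a class $B$. Then $\rho(c')=\rho(c)=M$, so $c'$ lies in $B$. Thus $d(\cdot,B)$ is bounded on $c$.

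Lemma~\ref{splitting} now gives $X\cong C\times\F$ for every class $C$. Since $M$ is attained, we can choose $C$ with more than one point. As $X$ is irreducible, there is only one class. This means that $d_f=Md$.
\end{proof}

\begin{corollary}[Affine Functions]\label{functions}
If $X$ is irreducible and not isometric to $\R$, then every continuous affine function $X\to\R$ is constant.
\end{corollary}

\begin{proof}
By Proposition~\ref{irreducible}, a multiple of a nonconstant one would embed $X$ isometrically in $\R$. Since $X$ contains a line, the embedding would be onto.
\end{proof}

\subsection{\sc Proof of Theorem~\ref{main}}

It remains to separate the factors and to treat $\E^m$. For the first task we follow \cite[Lemma~3.9]{BMS}, with Corollary~\ref{functions} replacing the appeal to \cite{LS} made there. A similar argument appears in \cite[Lemma~4.1]{LenzeEbin}.

\begin{lemma}[Orthogonality of Factors]\label{product}
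Suppose $X=A\times B$, where $A$ is irreducible and not isometric to $\R$. Fix $(a_0,b_0)\in X$. Then for all $a,a'\in A$ and $b,b'\in B$,
\[
 d_f\bigl((a,b),(a',b')\bigr)^2=d_f\bigl((a,b_0),(a',b_0)\bigr)^2+d_f\bigl((a_0,b),(a_0,b')\bigr)^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $B$ is not a point. Let $c$ be a line in $B$. By Lemma~\ref{lipschitz}, the parallel lines $t\mapsto(a,c(t))$, for $a\in A$, have a common rescaling constant $r$, and the images of any two of them stay a bounded distance apart. We claim that
\begin{equation}\label{eq:strip}
 d_f\bigl((a,c(s)),(a',c(t))\bigr)^2=D_c(a,a')^2+r^2(s-t)^2
\end{equation}
for some $D_c(a,a')\ge0$ independent of $s$ and $t$. If $r=0$, this holds because $f(a,c(t))$ does not depend on $t$. If $r>0$, the images are parallel lines. They therefore lie in a convex subspace $W\times\R$ of $Y$, in which
\[
 f(a,c(t))=\bigl(g(a),\,h(a)+rt\bigr).
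\]
The function $h\colon A\to\R$ is a coordinate of the continuous affine map $a\mapsto f(a,c(0))$, so it is continuous and affine. By Corollary~\ref{functions} it is constant. This proves \eqref{eq:strip}, with $D_c(a,a')=d(g(a),g(a'))$.

Setting $s=t$ in \eqref{eq:strip} shows that $b\mapsto d_f((a,b),(a',b))$ is constant on every line in $B$, and hence on $B$. So $D_c(a,a')=d_f((a,b_0),(a',b_0))$ for every $c$. Now choose $c$ with $c(s)=b$ and $c(t)=b'$. Then $r|s-t|=d_f((a_0,b),(a_0,b'))$, and \eqref{eq:strip} is the required formula.
\end{proof}

The second task is the standard observation that a CAT(0) norm is Euclidean; compare \cite[II.1.14]{BH}.

\begin{lemma}[The Euclidean Factor]\label{euclid}
If $X=\E^m$, then $f$ is a linear map $L$ onto a Euclidean space, followed by an isometric embedding of that space in $Y$.
\end{lemma}

\begin{proof}
Put $N(v)=d_f(0,v)$. Since $f$ is affine, $N(tv)=|t|N(v)$. By Lemma~\ref{lipschitz}, $d_f(u,u+v)=N(v)$ for all $u$. So $N$ is a seminorm. As $f(0)$ is the midpoint of $[f(v),f(-v)]$, inequality \eqref{eq:midpoint} gives
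\[
 N(u-v)^2+N(u+v)^2\ge2N(u)^2+2N(v)^2 .
\]
Replacing $(u,v)$ by $(u+v,u-v)$ gives the reverse inequality. Thus $N$ satisfies the parallelogram law, and it makes $\E^m/\{N=0\}$ a Euclidean space. If $L$ is the quotient map, then $Lv\mapsto f(v)$ is a well-defined isometric embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Statement (1) is Proposition~\ref{irreducible} applied to $f|_{X_i}$. Statement (2) is trivial if $m=0$, and otherwise it is Lemma~\ref{euclid} applied to $f|_{\E^m}$.

For (3), the image is convex because $f([x,x'])$ is the unique segment from $f(x)$ to $f(x')$. Write $x=(x_1,\dots,x_n,v)$ and $x'=(x_1',\dots,x_n',v')$. Using Lemma~\ref{product} to split off $X_1,\dots,X_n$ in turn, we obtain
\[
 d_f(x,x')^2=\sum_{i=1}^n d_f(x_i,x_i')^2+d_f(v,v')^2
 =\sum_{i=1}^n\lambda_i^2\,d(x_i,x_i')^2+|L(v-v')|^2 .
\]
The first equality says that $f(x)\mapsto\bigl(f(x_1),\dots,f(x_n),f(v)\bigr)$ is a well-defined isometry of $f(X)$ onto $f(X_1)\times\dots\times f(X_n)\times f(\E^m)$.

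Each $f(X_i)$ is either a point or a rescaled copy of $X_i$, and in the second case it is irreducible and not a line. By Corollary~\ref{functions}, every continuous affine function on $f(X_1)\times\dots\times f(X_n)$ is constant, so no line splits off this product. Hence $f(\E^m)$ is the Euclidean factor of $f(X)$.
\end{proof}

\begin{rem}
Lenze \cite[Proposition~3.3]{Lenze} showed that every affine map on a proper, geodesically complete CAT(0) space is continuous. We have not used this result, but with it continuity can also be dropped from the hypotheses of Theorem~\ref{main}. Geodesic completeness cannot be dropped: a closed disc in $\E^2$ is irreducible, and its projection to a diameter is affine but is not a dilation.
\end{rem}

\end{document}
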